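# Projective Hulls and Currents of Least Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that each point $x$ of the projective hull $\widehat K$ of a compact set $K\subset\mathbf P^n$ admits a positive current $T$ with $dd^cT=\mu-\delta_x$, where $\mu$ is a probability measure on $K$. Their current has optimal mass and is supported in the closure of $\widehat K$. We give a short proof of this theorem. The Hahn–Banach theorem, applied once on the space of test forms, yields a single inequality, and all the properties of $T$ follow from it by substitution. The argument is the same on every hermitian manifold. It also shows that $T$ has no mass outside $\widehat K$ itself.

**Table of Contents**

1. Introduction
2. Hulls and Currents on a Hermitian Manifold
3. The Construction of the Current (The Main Theorem)
4. The Case of Projective Space

## 1. Introduction

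A theorem of Duval and Sibony [DS] describes the polynomial hull of a compact set $K\subset\mathbf C^n$ by currents. A point $x$ belongs to the hull exactly when $dd^cT=\mu-\delta_x$ for some probability measure $\mu$ on $K$ and some compactly supported positive current $T$ of bidimension $(1,1)$.

Harvey and Lawson [HL₁] found the projective counterpart. For a non-empty compact set $K\subset\mathbf P^n$, let $C_K(x)\in[1,\infty]$ be the least $C$ such that
$$\|P(x)\|\le C^d\sup_K\|P\|\qquad\text{for all } P\in H^0(\mathbf P^n,\mathcal O(d)),\ d\ge1 .$$
The *projective hull* of $K$ is $\widehat K=\{C_K<\infty\}$, and $\widehat K^-$ denotes its closure. It is known that $\log C_K$ is the quasi-plurisubharmonic extremal function $\Lambda_K$ of $K$ (see §2 and §4). Put $\widehat K(\Lambda)=\{\Lambda_K\le\Lambda\}$.

**Main Theorem** ([HL₁, Thm. 11.1])**.** *Let $K\subset\mathbf P^n$ be compact, $x\in\mathbf P^n$ and $\Lambda\ge0$. Then conditions* (A) *and* (B) *are equivalent.*

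(A) $x\in\widehat K(\Lambda)$.

(B) *Some positive current $T$ of bidimension $(1,1)$ and mass at most $\Lambda$, and some probability measure $\mu$ on $K$, satisfy*

  (i) $dd^cT=\mu-\delta_x$,

  (ii) $\operatorname{supp}T\subset\widehat K^-$.

They proved the same statement on any Kähler manifold, provided $\widehat K^-$ is compact [HL₁, Thms. 18.6 and 18.9].

The delicate point is (ii). In $\mathbf C^n$ it holds for every compactly supported positive solution of (i), as one sees by testing with plurisubharmonic functions that are strictly plurisubharmonic off the hull ([DS]; see also [NW, §4]). In $\mathbf P^n$ it does not follow from (i), since any algebraic curve can be added to $T$.

Both proofs in [HL₁] therefore impose the support in advance. They fix a compact neighborhood $F$ of $\widehat K^-$ and apply separation to a weakly compact set of currents supported in $F$. The separating function is quasi-plurisubharmonic only on $F$, so a barrier is constructed and the function is extended by gluing. Finally $F$ is shrunk and a weak limit of currents is taken. The non-compact case needs a second version of the gluing. This suggests a question:

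*Can the support condition be obtained without imposing it?*

It can, because it is forced by minimality of the mass. We prove the following.

**Theorem 1.** *Let $K$ be a compact subset of a hermitian manifold $X$, and let $x\in\widehat K$. There are a positive current $T$ of bidimension $(1,1)$ and a probability measure $\mu$ on $K$ with*
$$M(T)\le\Lambda_K(x),\qquad dd^cT=\mu-\delta_x,\qquad \|T\|(X-\widehat K)=0 .$$

The idea is to regard $\Lambda_K(x)$ as a concave function of the metric form $\omega$, and to let $T$ be a supporting linear functional. The proof uses no neighborhood of the hull, no extension of quasi-plurisubharmonic functions, and no compactness or limits of currents. The three theorems of [HL₁] quoted above follow together in Theorem 3.2. The last assertion of Theorem 1 is stronger than (ii): the hull can be dense and yet have measure zero (Example 4.2).

**Note.** Several ingredients come from earlier work.

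- Supporting an envelope by a linear functional is the method of Edwards' theorem [E]. Di Nezza and Rashkovskii [DR, §3] adapted it to quasi-plurisubharmonic functions, and Wikström [Wi] to Monge–Ampère subsolutions. There the obstacle varies and the functional is a measure. Here the form varies and the functional is a current.
- Hahn–Banach duality between positive forms and positive currents has been standard since Sullivan [Su].
- Our proof of the support property is an instance of complementary slackness in convex programming, and replaces the affine argument recalled above. The finite covering and the smoothed maximum in it also occur in [HL₁, §§11, 18], where they serve the gluing.
- The easy implication (B) $\Rightarrow$ (A) is proved as in [HL₁].

There is also an approach to hulls through Poletsky's theorem on analytic discs. Wold [Wo] derived the Duval–Sibony theorem from it, and Drinovec Drnovšek and Forstnerič [DF] used it to describe projective hulls. We need neither that theorem nor [DS].

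## 2. Hulls and Currents on a Hermitian Manifold

Let $X$ be a complex manifold with a smooth, strictly positive $(1,1)$-form $\omega$. We do not assume that $X$ is compact or that $d\omega=0$. Functions and forms are real, and $d^c=i(\bar\partial-\partial)$, so that $df\wedge d^cf\ge0$. Fix a non-empty compact set $K\subset X$.

**Definition 2.1.** Put
$$\mathcal S_K=\{u\in C^\infty(X):\ \omega+dd^cu\ge0\text{ on }X,\ \ u\le0\text{ on }K\},\qquad \Lambda_K(x)=\sup_{u\in\mathcal S_K}u(x),$$
and set $\widehat K(\Lambda)=\{\Lambda_K\le\Lambda\}$ and $\widehat K=\{\Lambda_K<\infty\}$.

These are the hulls of [HL₁, Def. 18.1]. Since $0\in\mathcal S_K$, we have $\Lambda_K\ge0$. Each $\widehat K(\Lambda)$ is closed, so $\widehat K$ is a Borel set.

Let $\mathcal D$ be the vector space of smooth compactly supported $(1,1)$-forms. By a *cut-off* we mean a function $\chi\in C^\infty_c(X)$ with $0\le\chi\le1$. A *positive current of bidimension $(1,1)$* is a linear functional $T$ on $\mathcal D$ with $T(\alpha)\ge0$ whenever $\alpha\ge0$. Continuity is automatic, because $\pm\alpha\le(\sup|\alpha|)\,\chi\omega$ for a cut-off $\chi$ equal to $1$ on $\operatorname{supp}\alpha$.

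The mass measure $\|T\|$ is the Radon measure $f\mapsto T(f\omega)$. It has the same support as $T$, and the mass of $T$ is $M(T)=\|T\|(X)$. As usual, $(dd^cT)(\varphi)=T(dd^c\varphi)$.

We use the Hahn–Banach theorem in its algebraic form. A point $a$ of a convex set $\mathcal C$ in a real vector space is *internal* if, for each vector $v$, one has $a+tv\in\mathcal C$ for all sufficiently small $|t|$.

**Theorem 2.2 (Hahn–Banach).** *If $a$ is an internal point of a convex set $\mathcal C$ and $b\notin\mathcal C$, then there is a linear functional $L$ with $L(a)<L(b)$ and $L\le L(b)$ on $\mathcal C$.*

(Take a linear extension of $t(b-a)\mapsto t$ dominated by the gauge of $\mathcal C-a$.)

## 3. The Construction of the Current (The Main Theorem)

We first prove Theorem 1.

**Theorem 3.1.** *Suppose $\lambda=\Lambda_K(x)$ is finite. Then there is a positive current $T$ of bidimension $(1,1)$ on $X$ such that*

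(a) $M(T)\le\lambda$,

(b) $\mu=dd^cT+\delta_x$ *is a probability measure on $K$,*

(c) $\|T\|(X-\widehat K)=0$.

**Proof.** Let $\mathcal C$ be the set of pairs $(\alpha,s)\in\mathcal D\times\mathbf R$ such that
$$\alpha\le\omega+dd^cu\quad\text{and}\quad s<u(x)-\max_Ku\qquad\text{for some }u\in C^\infty(X).$$
This set is convex. The choice $u=0$ shows that $(0,-1)$ is an internal point, and $(0,\lambda)\notin\mathcal C$ by the definition of $\lambda$. The functional given by Theorem 2.2 has $L(0,1)>0$, so after scaling it has the form $L(\alpha,s)=T(\alpha)+s$. Thus $T$ is a linear functional on $\mathcal D$, and for $\alpha\in\mathcal D$ and $u\in C^\infty(X)$,
$$\boxed{\ \alpha\le\omega+dd^cu\quad\Longrightarrow\quad T(\alpha)\le\lambda-u(x)+\max_Ku.\ }\tag{3.1}$$
We now make three choices of $u$.

(a) Take $u=0$. Then $T(\alpha)\le\lambda$ whenever $\alpha\le\omega$. With $\alpha=-t\beta$, where $\beta\ge0$ and $t\to+\infty$, this shows that $T$ is positive. With $\alpha=\chi\omega$, for all cut-offs $\chi$, it shows that $M(T)\le\lambda$.

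(b) Take $u=t\varphi$ and $\alpha=t\,dd^c\varphi$, where $\varphi\in C_c^\infty(X)$. Dividing (3.1) by $|t|$ and letting $t\to\pm\infty$ gives
$$\min_K\varphi\ \le\ T(dd^c\varphi)+\varphi(x)\ \le\ \max_K\varphi .$$
So the distribution $dd^cT+\delta_x$ is positive, is supported in $K$, and has total mass $1$.

(c) By inner regularity it is enough to show that $\|T\|(B)=0$ for each compact set $B\subset X-\widehat K$. Fix $u_0\in\mathcal S_K$. Since $\Lambda_K=\infty$ on $B$, the open sets $\{\frac12v>u_0\}$ with $v\in\mathcal S_K$ cover $B$. Choose a finite subcover, given by $v_1,\dots,v_m$, and call its union $U$. The functions $u_j=\frac12v_j$ are $\le0$ on $K$ and satisfy
$$\omega+dd^cu_j\ge\tfrac12\,\omega\qquad(1\le j\le m).$$
For $\epsilon>0$ take the smoothed maximum $u$, with weights $p_j$, defined by
$$u=\epsilon\log\sum_{j=0}^me^{u_j/\epsilon},\qquad p_j=e^{(u_j-u)/\epsilon}.$$
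Then $u\ge u_0$ on $X$, and $u\le\epsilon\log(m+1)$ on $K$. Also $\sum p_j=1$, and $p_0\le\frac12$ on $U$, because at each point of $U$ some $p_j$ exceeds $p_0$. Differentiating $d^cu=\sum p_j\,d^cu_j$ and using $\sum dp_j=0$, we get
$$\omega+dd^cu=\sum_{j=0}^m p_j(\omega+dd^cu_j)+\frac1\epsilon\sum_{j=0}^m p_j\,d(u_j-u)\wedge d^c(u_j-u)\ \ge\ \frac{1-p_0}2\,\omega .$$
Hence (3.1) applies to $\alpha=\frac14\chi\omega$, where $\chi$ is a cut-off supported in $U$ and equal to $1$ on $B$. It gives
$$\tfrac14\|T\|(B)\ \le\ T(\alpha)\ \le\ \lambda-u_0(x)+\epsilon\log(m+1).$$
Letting $\epsilon\to0$, we find $\frac14\|T\|(B)\le\lambda-u_0(x)$ for every $u_0\in\mathcal S_K$. The infimum of the right side over $u_0$ is $0$. ∎

**Theorem 3.2.** *Assume that $\widehat K^-$ is compact, as it is when $X$ is compact. For $x\in X$ and $\Lambda\ge0$, conditions* (A) *and* (B) *are equivalent.*

(A) $x\in\widehat K(\Lambda)$.

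(B) *There are a positive current $T$ of bidimension $(1,1)$ and a probability measure $\mu$ on $K$ with $M(T)\le\Lambda$, $dd^cT=\mu-\delta_x$ and $\operatorname{supp}T\subset\widehat K^-$.*

**Proof.** Theorem 3.1 gives (A) $\Rightarrow$ (B), since (c) implies $\operatorname{supp}T\subset\widehat K^-$.

Conversely, a current $T$ as in (B) has compact support, so it can be applied to any smooth form. If $\alpha\le\omega+dd^cu$, then
$$T(\alpha)\le T(\omega+dd^cu)=M(T)+\int u\,d\mu-u(x)\le M(T)-u(x)+\max_Ku.\tag{3.2}$$
Taking $\alpha=0$ and $u\in\mathcal S_K$ gives $\Lambda_K(x)\le M(T)\le\Lambda$. ∎

For $X=\mathbf P^n$ this is the Main Theorem. For Kähler $X$ it gives Theorems 18.6 and 18.9 of [HL₁].

Harvey and Lawson observed that their current has the least possible mass [HL₁, Rem. 11.5]. The proof above shows that every current of that mass has the support property.

**Corollary 3.3.** *Let $T$ be a compactly supported positive current of bidimension $(1,1)$ with $dd^cT=\mu-\delta_x$, where $\mu$ is a probability measure on $K$. If $M(T)=\Lambda_K(x)$, then $\|T\|(X-\widehat K)=0$.*

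**Proof.** The computation (3.2) shows that $T$ satisfies (3.1), so the proof of (c) applies to it. ∎

## 4. The Case of Projective Space

Let $\pi:\mathbf C^{n+1}-\{0\}\to\mathbf P^n$ be the projection, and normalize the Fubini–Study form by $\pi^*\omega=dd^c\log|Z|$. A section of $\mathcal O(d)$ is a homogeneous polynomial $P$ of degree $d$, and $\|P(\pi Z)\|=|P(Z)|/|Z|^d$. A function $v:\mathbf P^n\to[-\infty,\infty)$ is *quasi-plurisubharmonic* if $v\circ\pi+\log|Z|$ is plurisubharmonic. Let $V_K$ be the supremum of all such $v$, smooth or not, with $v\le0$ on $K$.

In [HL₁] the set $\widehat K(\Lambda)$ is described in turn by sections and by general, continuous and smooth quasi-plurisubharmonic functions. The agreement of these descriptions is a form of the Siciak–Zaharyuta theorem, which [HL₁] takes from Guedj and Zeriahi [GZ]. It was not used in §3. We recall a standard proof, so that Theorem 3.2 can be read with any of these definitions. The averaging step in it is classical and is also found in [HL₁, §5].

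**Proposition 4.1.** *On $\mathbf P^n$ one has $\log C_K=\Lambda_K=V_K$. Consequently the continuous quasi-plurisubharmonic functions give the same extremal function.*

**Proof.** Let $P$ be a section of $\mathcal O(d)$ and $\epsilon>0$. The function $|P|^2+\epsilon|Z|^{2d}$ is a sum of squared moduli of polynomials, so its logarithm is plurisubharmonic. Hence $u=\frac1{2d}\log(\|P\|^2+\epsilon)$ is smooth and quasi-plurisubharmonic, and $u-\max_Ku\le\Lambda_K$. Letting $\epsilon\to0$ gives $\log C_K\le\Lambda_K$. Clearly $\Lambda_K\le V_K$.

It remains to show that $V_K(x)\le\log C$ when $C=C_K(x)$ is finite. Let $S$ be the set of unit vectors lying over $K$. Fix $0<r<1$ and a vector $Z$ over $x$ with $|Z|=r/C$. Write a polynomial as a sum $Q=\sum Q_d$ of homogeneous parts. Since $S$ is invariant under multiplication by $e^{i\theta}$, Cauchy's estimate gives $\sup_S|Q_d|\le\sup_S|Q|$. Therefore
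$$|Q(Z)|\le\sum_d r^d\sup_S|Q_d|\le\frac1{1-r}\sup_S|Q| .$$
Applying this to the powers of $Q$ and taking roots removes the constant. So $Z$ lies in the polynomial hull of $S$.

The polynomial and plurisubharmonic hulls of a compact subset of $\mathbf C^{n+1}$ coincide [Ho, Thm. 4.3.4]. Let $v$ be quasi-plurisubharmonic with $v\le0$ on $K$. The function $h=v\circ\pi+\log|\cdot|$, with $h(0)=-\infty$, is plurisubharmonic on $\mathbf C^{n+1}$ and $\le0$ on $S$. Hence $h(Z)\le0$, that is, $v(x)\le\log(C/r)$. Let $r\to1$. ∎

We end with a set for which condition (ii) of the Main Theorem is vacuous while Theorem 3.1(c) is not.

**Example 4.2.** Let $a_1,a_2,\dots$ be dense in the unit sphere of $\mathbf C^2\subset\mathbf P^2$, and put
$$K=\{0\}\cup\bigcup_{j\ge1}\{\zeta a_j:\ |\zeta|=1/j\}.$$
This set is compact. By the maximum principle, a polynomial $p$ of degree $\le d$ satisfies
$$|p(\zeta a_j)|\le\max(1,j|\zeta|)^d\sup_K|p|.$$
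So $\widehat K$ contains every line $\mathbf Ca_j$, and $\widehat K^-=\mathbf P^2$.

Let $\ell_j$ be a linear form of norm $1$ on $\mathbf C^3$ defining the $j$-th line. The functions $\log\|\ell_j\|$ are $\le0$ and have the same finite integral. Hence $v=\sum2^{-j}\log\|\ell_j\|$ is an integrable quasi-plurisubharmonic function, equal to $-\infty$ on $K$. By Proposition 4.1, $v+c\le\Lambda_K$ for every constant $c$. Thus $\widehat K\subset\{v=-\infty\}$, which has Lebesgue measure zero.

## References

[DF] B. Drinovec Drnovšek and F. Forstnerič, *Characterizations of projective hulls by analytic discs*, arXiv:1201.0653.

[DR] E. Di Nezza and A. Rashkovskii, *Regularity of rooftop envelopes*, arXiv:2604.18855.

[DS] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. **79** (1995), 487–513.

[E] D. A. Edwards, *Choquet boundary theory for certain spaces of lower semicontinuous functions*, in Function Algebras, Scott-Foresman, Chicago, 1966, 300–309.

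[GZ] V. Guedj and A. Zeriahi, *Intrinsic capacities on compact Kähler manifolds*, J. Geom. Anal. **15** (2005), 607–639.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Projective hulls and the projective Gelfand transform*, Asian J. Math. **10** (2006), no. 3; arXiv:math/0510286. Statement numbers refer to the arXiv version.

[Ho] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, Van Nostrand, Princeton, 1966.

[NW] M. Nilsson and F. Wikström, *Variations on a theorem by Edwards*, arXiv:2309.12762.

[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. **36** (1976), 225–255.

[Wi] F. Wikström, *Jensen deficits for inhomogeneous Monge–Ampère Dirichlet problems*, arXiv:2606.09492.

[Wo] E. F. Wold, *A note on polynomial convexity: Poletsky disks, Jensen measures and positive currents*, J. Geom. Anal. **21** (2011), 252–255.
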